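\documentclass[12pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Cay}{Cay}

\title{A rock--paper--scissors proof of the Krebs--Sankar theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krebs and Sankar proved that the abelian groups with no $3$-chromatic Cayley graph are precisely those of exponent $1$, $2$, or $4$. We give a short proof that uses neither homotopy nor winding numbers. If a sum of two generators has order $2$, then a recoloring rule of Sokolov\'a turns a $3$-coloring of the Cayley graph into a $3$-coloring of its quotient by that element. Hence there is no smallest counterexample. We also show that the version of the theorem for connected Cayley graphs holds without the assumption of finite generation.
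\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an abelian group, written additively, and let $S=-S$ be a \emph{symmetric} subset of $G$, whose elements we call \emph{generators}. The \emph{Cayley graph} $\Cay(G,S)$ has the elements of $G$ as vertices, and an edge from $x$ to $x+s$ for each $x\in G$ and $s\in S$. We do not require that $S$ generate $G$. If $0\in S$, the graph has loops and admits no proper coloring.

The structure of $G$ can rule out certain chromatic numbers altogether. The best-known example is due to Payan.

\begin{theorem}[Payan \cite{Pay}]\label{thm:Payan}
No Cayley graph on $(\Z/2\Z)^m$ has chromatic number $3$.
\end{theorem}

Payan's proof finds a generalized Mycielskian of an odd cycle inside every non-bipartite loopless Cayley graph on $(\Z/2\Z)^m$. The later proofs in \cite{BNT,CK} pass instead through the even-dimensional cubes with diagonals, which Sokolov\'a \cite{Sok} had shown to have chromatic number $4$. Krebs and Sankar then determined all the abelian groups that behave in this way. The \emph{exponent} $\exp(G)$ is the least positive integer $k$ with $kG=0$, or $0$ if there is none. Thus $\exp(G)\in\{1,2,4\}$ means exactly that $4G=0$.

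\begin{theorem}[Krebs--Sankar {\cite[Theorem 1.2]{KS}}]\label{thm:main}
An abelian group $G$ has a Cayley graph of chromatic number $3$ if and only if $\exp(G)\notin\{1,2,4\}$.
\end{theorem}

The substance of the theorem is the case $4G=0$. For this case, Krebs and Sankar compute a presentation of the discrete fundamental group of the Cayley graph and deduce that this group is torsion. They then show that a $3$-coloring defines a homotopy-invariant winding number, which is nonzero on odd closed walks. Enami and Matsushita \cite{EM1,EM2} have refined the theorem to circular colorings, again by way of discrete fundamental groups and their presentations.

This paper proves \cref{thm:main} with none of these tools. We take a smallest counterexample, find an element $a$ of order $2$ that is a sum of two generators, and pass to $G/\langle a\rangle$. Odd closed walks survive in any quotient. To see that $3$-colorability survives in this one, we let the two vertices of each coset play rock--paper--scissors with their colors. Checking the resulting coloring involves only six vertices.

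The rock--paper--scissors rule is not new, and the closest earlier argument is Sokolov\'a's \cite{Sok}. In the account of her proof given in \cite[Theorem 2.2]{CK}, the same rule is applied to explicit pairs of binary vectors, in order to pass from the cube with diagonals of dimension $n+2$ to that of dimension $n$; the verification there is by cases. Our observation is that the rule works, for one simple reason, in every abelian Cayley graph and for every element of order $2$ that is a sum of two generators. One can therefore induct on the group itself, with no special subgraph to locate. The two summands may be equal, and this is what handles exponent $4$.

\cref{sec:existence} constructs $3$-chromatic Cayley graphs when $4G\neq0$, and \cref{sec:quotient} completes the proof of \cref{thm:main}. These two sections use only the standard fact that a graph is $2$-colorable exactly when it has no closed walk of odd length. In $\Cay(G,S)$, such a walk exists exactly when there is an \emph{odd relation}
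\[
s_1+\cdots+s_k=0,\qquad s_1,\dots,s_k\in S,\quad k\text{ odd}.
\]
\cref{sec:remarks} treats connected Cayley graphs and comments on the scope of the method. As in \cite{KS}, we assume the axiom of choice when dealing with infinite groups.

\section{Groups of Exponent Not Dividing $4$}\label{sec:existence}

We begin with the easy direction. The three constructions in \cite[Lemma 2.1]{KS} can be replaced by a single one, colored by the rounding familiar from circular colorings \cite{Vin}. It rests on the inequalities
\begin{equation}\label{eq:middle}
\frac n3\le\Big\lfloor\frac n2\Big\rfloor<\Big\lfloor\frac n2\Big\rfloor+1\le\frac{2n}3
\qquad\text{for $n=3$ and all $n\geq5$.}
\end{equation}
These are immediate for $n=3$ and $n=5$. For $n\ge6$ they follow from $n/3\le(n-1)/2$ and $n/2+1\le 2n/3$.

\begin{lemma}\label{lem:existence}
If $G$ is an abelian group with $4G\neq0$, then some Cayley graph on $G$ has chromatic number $3$.
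\end{lemma}

\begin{proof}
Choose $g\in G$ with $4g\ne0$. Let $n$ be the order of $g$ if this is finite, and let $n=3$ otherwise, so that \eqref{eq:middle} applies. Put $m=\lfloor n/2\rfloor$ and $S=\{\pm mg,\pm(m+1)g\}$. Adding $m+1$ copies of $mg$ to $m$ copies of $-(m+1)g$ gives an odd relation, so $\Cay(G,S)$ is not $2$-colorable.

Give $jg$ the color $\lfloor 3j/n\rfloor\bmod 3$; this is well defined on $\langle g\rangle$. By \eqref{eq:middle}, increasing $j$ by $m$ or $m+1$ increases $3j/n$ by an amount in $[1,2]$, and so increases its floor by $1$ or $2$. The coloring of $\langle g\rangle$ is therefore proper. No edge joins different cosets of $\langle g\rangle$, so translating the coloring to each coset gives a proper $3$-coloring of $\Cay(G,S)$.
\end{proof}

\section{Groups of Exponent Dividing $4$}\label{sec:quotient}

We name the three colors \emph{rock}, \emph{paper}, and \emph{scissors}. As usual, rock beats scissors, scissors beats paper, and paper beats rock.

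\begin{lemma}\label{lem:quotient}
Let $S$ be a symmetric subset of an abelian group $G$. Suppose that $s,t\in S$, possibly equal, and that $a=s+t$ has order $2$. If $\Cay(G,S)$ is $3$-colorable, then so is $\Cay(G/\langle a\rangle,\overline S)$, where $\overline S$ is the image of $S$.
\end{lemma}

\begin{proof}
Fix a proper $3$-coloring of $\Cay(G,S)$. Give each coset $\{x,x+a\}$ the winner of the colors of its two vertices, or their common color if they tie.

Suppose that two adjacent cosets (possibly equal) receive the same color, which by cyclic symmetry we may take to be rock. Write them as $\{x,x+a\}$ and $\{y,y+a\}$ with $y-x\in S$. Then $x$ is adjacent to $y$, and $x+a$ to $y+a$.

Each of the two cosets contains a rock and no paper. Each also contains a neighbor of a rock in the other coset, and this neighbor must be scissors. So both cosets consist of one rock and one scissors. Now $x+s$ is adjacent to both $x$ and $x+a=(x+s)+t$, so it is paper. Likewise $y+s$ is paper. But $x+s$ and $y+s$ are adjacent, a contradiction (see \Cref{fig:ladder}).
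\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2.8cm,y=1.5cm,
  v/.style={draw,rounded corners,minimum width=1.7cm,minimum height=0.65cm,font=\small}]
\node[v,label=above:{$x$}]   (x0) at (0,1) {rock};
\node[v,label=above:{$x+s$}] (x1) at (1,1) {paper};
\node[v,label=above:{$x+a$}] (x2) at (2,1) {scissors};
\node[v,label=below:{$y$}]   (y0) at (0,0) {scissors};
\node[v,label=below:{$y+s$}] (y1) at (1,0) {paper};
\node[v,label=below:{$y+a$}] (y2) at (2,0) {rock};
\draw (x0)--(x1)--(x2) (y0)--(y1)--(y2) (x0)--(y0) (x2)--(y2);
\draw[line width=2pt] (x1)--(y1);
\end{tikzpicture}
\caption{If rock wins in both cosets, then the middle edge is monochromatic.}\label{fig:ladder}
\end{figure}

\begin{proof}[Proof of \cref{thm:main}]
By \cref{lem:existence}, it remains to rule out a pair $(G,S)$ such that $4G=0$, the graph $\Cay(G,S)$ is $3$-colorable, and $S$ has an odd relation. If there is such a pair, then there is one with $G$ finite: restrict to the subgroup generated by the terms of the relation. Choose one with $|G|$ as small as possible. Note that $0\notin S$.

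Some sum $a$ of two generators has order $2$. Indeed, if some $s\in S$ has order $4$, take $a=s+s$. Otherwise every element of $S$ has order $2$. An odd multiple of such an element is nonzero, so the odd relation involves two distinct generators $s$ and $t$, and we take $a=s+t$.

By \cref{lem:quotient}, the graph $\Cay(G/\langle a\rangle,\overline S)$ is $3$-colorable. The group $G/\langle a\rangle$ is still annihilated by $4$, and the odd relation in $S$ maps to an odd relation in $\overline S$. This contradicts the minimality of $|G|$.
\end{proof}

\section{Further Remarks}\label{sec:remarks}

\subsection{Connected Cayley graphs}
For finitely generated $G$, Krebs and Sankar show that the $3$-chromatic graph in \cref{thm:main} can be taken to be connected \cite[Theorem 5.1]{KS}; see also \cite{EM2}. The coloring of \cref{sec:existence} gives this for every abelian group. We use the standard fact that a homomorphism from a subgroup of an abelian group $G$ to the divisible group $\R/\Z$ extends to all of $G$ \cite[Section 21]{Fuc}.

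\begin{theorem}\label{thm:connected}
An abelian group $G$ has a connected Cayley graph of chromatic number $3$ if and only if $\exp(G)\notin\{1,2,4\}$.
\end{theorem}

\begin{proof}
Necessity follows from \cref{thm:main}. For sufficiency, take $g$ and $n$ as in the proof of \cref{lem:existence}, and extend $jg\mapsto j/n$ to a homomorphism $\phi\colon G\to\R/\Z$. Put
\[
A=\phi(G),\qquad T=A\cap[1/3,2/3],\qquad S=\phi^{-1}(T).
\]
Then $S$ is symmetric, and as before $x\mapsto\lfloor3\phi(x)\rfloor\bmod3$ is a proper $3$-coloring of $\Cay(G,S)$.

We claim that the difference set $T-T$ generates $A$. If $A$ is finite of order $N$, then $A$ is generated by $1/N$ and $n$ divides $N$. So \eqref{eq:middle} applies to $N$ and shows that $T$ contains two consecutive multiples of $1/N$. If $A$ is infinite, then it is dense in $\R/\Z$. By density, $T-T$ contains $A\cap(-1/3,1/3)$, and every element of $A$ can be reached from $0$ by steps in this set. This proves the claim.

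The set $S+S=S-S=\phi^{-1}(T-T)$ contains $\ker\phi$, so it generates $G$ by the claim. Hence every element of $G$ is a sum of an even number of elements of $S$. In particular $\Cay(G,S)$ is connected, and expressing $-s$ in this way for some $s\in S$ yields an odd relation.
\end{proof}

\subsection{Scope of the method}
Both hypotheses on $a$ in \cref{lem:quotient} are needed. In $\Cay(\Z/3\Z,\{\pm1\})$, the element $2$ is a sum of two generators but has order $3$. In the $3$-chromatic graph $\Cay(\Z/8\Z,\{\pm1,4\})$ used in \cite{KS}, the element $4$ has order $2$ but is not a sum of two generators. In each case the quotient has a loop. The second example shows where the induction stops working at exponent $8$.

The topological approach proves more than \cref{thm:main}. It gives an obstruction to $3$-colorability for general graphs in terms of the first homology of the neighborhood complex \cite{KS}, and the bounds on circular chromatic numbers in \cite{EM1,EM2}. We have not reproved those results here.

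\begin{thebibliography}{9}

\bibitem{BNT}
L.~Beaudou, R.~Naserasr, and C.~Tardif, \emph{Homomorphisms of binary Cayley graphs}, Discrete Math. \textbf{338} (2015), 2539--2544.

\bibitem{CK}
J.~Cervantes and M.~Krebs, \emph{An alternate proof of Payan's theorem on cubelike graphs}, arXiv:2303.06267 (2023).

\bibitem{EM1}
K.~Enami and T.~Matsushita, \emph{Higher-dimensional generalization of Youngs' theorem and circular colorings}, J. Combin. Theory Ser. B \textbf{180} (2026), 62--83.

\bibitem{EM2}
K.~Enami and T.~Matsushita, \emph{Cayley graphs of abelian groups, circular colorings and discrete fundamental groups}, arXiv:2610.21940 (2026).

\bibitem{Fuc}
L.~Fuchs, \emph{Infinite Abelian Groups, Vol.~I}, Academic Press, New York, 1970.

\bibitem{KS}
M.~Krebs and M.~Sankar, \emph{Abelian groups without $3$-chromatic Cayley graphs}, J. Combin. Theory Ser. B \textbf{179} (2026), 205--218; arXiv:2410.11028.

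\bibitem{Pay}
C.~Payan, \emph{On the chromatic number of cube-like graphs}, Discrete Math. \textbf{103} (1992), 271--277.

\bibitem{Sok}
M.~Sokolov\'a, \emph{The chromatic number of extended odd graphs is four}, \v{C}asopis P\v{e}st. Mat. \textbf{112} (1987), 308--311.

\bibitem{Vin}
A.~Vince, \emph{Star chromatic number}, J. Graph Theory \textbf{12} (1988), 551--559.

\end{thebibliography}

\end{document}
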